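\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm,hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Cone}{\op{Cone}}
\newcommand{\Spc}{\op{Spc}}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\An}{\op{An}}
\newcommand{\Num}{\op{Num}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eqv}{\stackrel{(p,m)}{\sim}}
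\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\begin{document}

\title[On the isotropic Morava points]{On the isotropic Morava points of the Morel-Voevodsky category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Vishik attached a point of the Balmer spectrum $\Spc(\SH^c(k))$ to every Morava K-theory and every field extension of $k$, and determined when two such points agree. We give a short proof of their theorem. After localisation at an invariant prime of the Lazard ring, primeness becomes linear algebra in the two lowest weights of an object. The geometric input, Vishik's comparison of isotropic and numerical equivalence, is proved here as well.
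\end{abstract}

\maketitle

\section{Introduction}

The Balmer spectrum \cite{Bal05} of a tensor triangulated category is the space of its \emph{prime} ideals: the proper thick $\otimes$-ideals which contain a product only if they contain one of its factors. For finite spectra in topology, this space is known from the work of Devinatz, Hopkins and Smith \cite{DHS,HS}. Apart from the generic point, it consists of the kernels of the Morava K-theories $K(p,m)$, where $p$ is a prime and $1\leq m\leq\infty$.

No such description is available for the compact part $\SH^c(k)$ of the Morel-Voevodsky category \cite{MV}. Balmer \cite{Bal10} and Heller-Ormsby \cite{HO} mapped its spectrum onto the spectra of the Grothendieck-Witt ring and of Milnor-Witt K-theory. Many more points come from \emph{isotropic realisations}. Let $k$ have characteristic zero. Given an extension $E/k$, one passes to the field $\wt{E}=E(t_1,t_2,\ldots)$ and kills the varieties which are anisotropic there. For Voevodsky motives, this was done by Vishik \cite{Iso,Vis24}, following an idea of Bachmann, and it yields points $\fa_{p,E}$ of $\Spc(\DM^c(k))$. Du and Vishik \cite{DV} measured anisotropy with Morava K-theory and obtained functors
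$$
\psi_{(p,m),E}:\SH(k)\to\SH_{(p,m)}(\wt{E}/\wt{E}),
$$
along with an equivalence relation $\eqv$ on extensions of $k$. The definitions are recalled in Sections \ref{sec-mot} and \ref{sec-cob}. Let $\fa_{(p,m),E}$ consist of the compact objects killed by $\psi_{(p,m),E}$.

\begin{theorem}[Du-Vishik \cite{DV}]\label{main}
Let $k$ be a field of characteristic zero, $E$ and $F$ be arbitrary extensions of $k$, $p$ and $q$ be primes, and $1\leq m,n\leq\infty$.
\begin{itemize}
\item[$(1)$] The ideal $\fa_{(p,m),E}$ of $\SH^c(k)$ is prime.
\item[$(2)$] The equality $\fa_{(p,m),E}=\fa_{(q,n),F}$ holds exactly when $p=q$, $m=n$ and $E/k\eqv F/k$.
\item[$(3)$] The map $\Spc(\DM^c(k))\to\Spc(\SH^c(k))$ given by the motivic functor $M$ sends $\fa_{p,E}$ to $\fa_{(p,\infty),E}$.
\end{itemize}
\end{theorem}

The proof in \cite{DV} starts from Vishik's theorem \cite{Vis24} that isotropic and numerical equivalence agree over $\wt{E}$. It then builds a tensor functor to complexes of numerical Morava motives, using the semi-simplicity of these motives and the theorems of Sosnilo and Aoki on weight complexes. The kernel of this functor is found by means of Landweber filtrations and a Tor spectral sequence. Part (2) requires a second family of categories $\SH_{(p,m)}(E/k)$, a conservativity theorem for them, and motivic versions of Mitchell's complexes.

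Of these ingredients we keep only Vishik's theorem. We replace Morava K-theory by the localisation of isotropic $\MGL$-motives at the Landweber ideal $I(p,m)$. This does not change the kernel, and it turns the coefficients into a graded field. Vishik's theorem then says that $\Hom(\one,P)$ and $\Hom(P,\one)$ are dual vector spaces for every pure motive $P$. Linear algebra now shows that any non-zero object, once tensored with a suitable pure motive, has a copy of $\one$ which splits off its two lowest weights (Proposition \ref{key}). This property visibly survives tensor products, which proves (1).

The same property survives the field extensions which preserve anisotropy. We show that two equivalent fields have a common extension of this kind, and this gives the main half of (2). The number $m$ is read off from one lens space with the help of J.~Smith's idempotents. Part (3) is the graded Nakayama lemma.

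We also prove the form of Vishik's theorem that we need. The strategy of that proof is his. It becomes shorter when one works over the Lazard ring and with top Chern classes of vector bundles, since Quillen's projector and flag varieties then drop out. Thus no result of \cite{DV} or \cite{Vis24} is assumed. The external inputs are foundational facts on cobordism and triangulated categories, Landweber's theorem on invariant primes, and classical properties of Young symmetrizers.

Section \ref{sec-cob} fixes the notation and treats anisotropic varieties. Section \ref{sec-num} compares isotropic and numerical equivalence. In Section \ref{sec-mot} the ideal $\fa_{(p,m),E}$ is expressed through localised $\MGL$-motives, and Section \ref{sec-weight} contains the splitting argument. Parts (1) and (3) are proved in Section \ref{sec-main}, and part (2) in Section \ref{sec-comp}.

\section{Algebraic cobordism and anisotropic varieties}\label{sec-cob}

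All fields have characteristic zero. A \emph{variety} is a smooth projective scheme over a field, possibly disconnected or empty.

Let $\Omega^*$ be the algebraic cobordism of Levine-Morel \cite{LM}. Its coefficient ring, over any field, is the Lazard ring $\laz$, which we grade by dimension. For a variety $X$, let $\deg_X:\Omega^*(X)\to\laz$ be the push-forward, $I(X)$ be its image, and $\la x,y\ra=\deg_X(xy)$. Besides homotopy invariance and the projection formula, we use the following standard facts.
\begin{itemize}
\item The classes $[Y\to X]$ of varieties over $X$ generate $\Omega^*(X)$ additively.
\item Restriction to an open subscheme, and hence to a generic fibre, is surjective. A class on a connected variety which vanishes at the generic point is nilpotent.
\item The top Chern class $e(V)$ of a vector bundle is the class of the zero scheme of any transversal section.
\item For a Grassmannian $G$, the Chern classes of the universal quotient bundle generate $\Omega^*(X\times G)$ as an $\Omega^*(X)$-algebra.
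\end{itemize}

The Landweber-Novikov operations \cite[Example 4.1.25]{LM} are given by
$$
s_\alpha[Y\stackrel{f}{\to}X]=f_*\,c_\alpha(f^*T_X-T_Y).
$$
Here the Conner-Floyd classes $c_\alpha$ form a $\zz$-basis of the ring of polynomials in Chern classes, and $c_0=1$. Put $s_b=\sum s_\alpha b^\alpha$ and $c_b=\sum c_\alpha b^\alpha$, with formal variables $b_1,b_2,\ldots$. The operation $s_b$ is multiplicative, and the formula above gives
\begin{equation}\label{RR}
s_b(\deg_Xz)=\deg_X\big(s_b(z)\cdot c_b(-T_X)\big).
\end{equation}
In particular, the homogeneous ideal $I(X)$ is \emph{invariant}, that is, stable under all $s_\alpha$.

Fix a prime $p$ and $1\leq m\leq\infty$. Let $[p](t)=\sum_{i\geq1}a_it^i$ be the $p$-series of the universal formal group law, so that $a_1=p$. Put
$$
I=I(p,m)=(a_i\mid i<p^m)\subset\laz,\qquad v_m=a_{p^m}\ \ (m<\infty),\qquad v_\infty=1.
$$
By Landweber's theorem \cite{La} (see also \cite[Theorem 3.3.6]{Rav}), $I$ is an invariant prime ideal not containing $v_m$, and for finite $m$ the elements of $\laz/I$ killed by all $s_\alpha$ with $\alpha\neq0$ form the subring $\ff_p[v_m]$.

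\begin{lemma}\label{inv}
If a homogeneous invariant ideal $J$ is not contained in $I$, then $J+I$ contains a power of $v_m$.
\end{lemma}

\begin{proof}
Take a homogeneous $a\in J\setminus I$ of least dimension. Then $s_\alpha(a)\in I$ for all $\alpha\neq0$. So, for finite $m$, the class of $a$ in $\laz/I$ is a non-zero scalar multiple of a power of $v_m$. For $m=\infty$, choose $n$ with $\dim v_n>\dim a$. The ideals $I$ and $I(p,n)$ agree in dimensions below $\dim v_n$. Hence the class of $a$ modulo $I(p,n)$ lies in $\ff_p[v_n]$, and it must be a non-zero constant.
\end{proof}

\begin{definition}
A variety $X$ is \emph{anisotropic} if $I(X)\subset I$, and \emph{isotropic} otherwise.
\end{definition}

This is the $K(p,m)$-anisotropy of \cite{Vis24,DV}, which asks that the push-forward to the point vanish in the theory $\Omega^*\otimes_{\laz}K(p,m)$. Indeed, the map $\laz\to K(p,m)$ kills $I$ and inverts $v_m$, so Lemma \ref{inv} for $J=I(X)$ shows that the two conditions agree.

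A variety is isotropic if it has a rational point, or more generally if it receives a map from an isotropic variety. An isotropic variety has an isotropic connected component. Since $I$ is prime, products of isotropic varieties are isotropic. Isotropy persists under field extensions, and a variety which is isotropic over a directed union of fields is isotropic over one of them.

\begin{definition}[\cite{DV}]\label{def-eq}
Write two extensions of $k$ as directed unions $E=\bigcup_\alpha k(R_\alpha)$ and $F=\bigcup_\beta k(X_\beta)$ of function fields of connected $k$-varieties. Then $E/k\eqv F/k$ means that all $(X_\beta)_E$ and all $(R_\alpha)_F$ are isotropic.
\end{definition}

Call an extension $L/K$ \emph{neutral} if $L$ is a directed union of function fields of connected isotropic $K$-varieties. For instance, $\wt{K}/K$ is neutral. If $L/K$ is neutral, then so is $\wt{L}/\wt{K}$.

\begin{lemma}[cf.\ {\cite[Section 3]{DV}}]\label{neutral}
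An anisotropic variety remains anisotropic over any neutral extension.
\end{lemma}

\begin{proof}
Let $Q$ be anisotropic, $Z$ be connected and isotropic, and $s\in I(Q_{K(Z)})$. We must show that $s\in I$. The image of the push-forward $\Omega^*(Q\times Z)\to\Omega^*(Z)$ is an ideal. It contains a class which equals $s$ at the generic point, and so differs from $s$ by a nilpotent. Hence it contains some power $s^r$. Therefore
$$
s^rI(Z)\subset I(Q\times Z)\subset I(Q)\subset I.
$$
As $I$ is prime and does not contain $I(Z)$, we get $s\in I$.
\end{proof}

\section{Isotropic and numerical equivalence}\label{sec-num}

In Sections \ref{sec-num}--\ref{sec-weight} the ground field $K$ is \emph{flexible} \cite{Iso}, that is, purely transcendental of infinite degree over a subfield. The case we need is $K=\wt{E}$.

Let $\An(X)\subset\Omega^*(X)$ consist of the classes pushed forward from anisotropic varieties. Let $\Num(X)$ consist of the classes $x$ with $\la x,y\ra\in I$ for all $y$. Both are graded $\laz$-submodules preserved by push-forwards, and $\An(X)\subset\Num(X)$ by the projection formula.

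\begin{theorem}[Vishik, cf.\ {\cite[Theorem 1.4]{Vis24}}]\label{iso-num}
$\An(X)=\Num(X)$ for every $K$-variety $X$.
\end{theorem}

We first treat two special cases.

\begin{lemma}\label{euler}
Let $W$ be a $K$-variety.
\begin{itemize}
\item[(a)] If $V$ is a vector bundle on $W$ and $e(V)\in\Num(W)$, then $e(V)\in\An(W)$.
\item[(b)] $I\cdot\Omega^*(W)\subset\An(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (a) for a bundle generated by sections $\sigma_1,\ldots,\sigma_n$. By flexibility, $K=K'(u_1,\ldots,u_n)$, where the $u_i$ are independent variables and $W$, $V$, $\sigma_i$ come from $W'$, $V'$, $\sigma'_i$ over $K'$. The kernel $\mathcal{Z}\subset W'\times\aaa^n$ of the surjection $\cO^n\to V'$ is a vector bundle over $W'$. Its generic fibre over $\aaa^n$ is the zero scheme $\iota:Z\subset W$ of $\sum u_i\sigma_i$. So $Z$ is smooth of the expected codimension, and $\iota_*1=e(V)$. The composite
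$$
\Omega^*(W')\cong\Omega^*(\mathcal{Z})\to\Omega^*(Z)
$$
is surjective and factors through $\iota^*$. Since $\deg_Z(\iota^*y)=\la e(V),y\ra\in I$ for all $y$, the variety $Z$ is anisotropic. Thus $e(V)\in\An(W)$.

For (b), let $0<i<p^m$ and let $\xi$ be the hyperplane class of $\pp^i$. The class $e(\cO(p))=\sum_{j\leq i}a_j\xi^j$ has coefficients in $I$, so it lies in $\An(\pp^i)$ by the case just treated. Its degree $a_i+\sum_{j<i}a_j[\pp^{i-j}]$ therefore lies in the ideal $\An(\Spec K)$. By induction on $i$, this ideal contains $I$. So every $a\in I$ belongs to $I(Q)$ for some anisotropic $Q$, and then $a\cdot\Omega^*(W)$ comes from the anisotropic variety $Q\times W$.

Finally, modulo $p$ the series $[p](t)$ is divisible by $t^2$, and so $[p^r](t)$ is divisible by $t^{2^r}$. Thus, for a line bundle $H$ on any variety,
\begin{equation}\label{twist}
c_1(H^{p^r})\equiv0\pmod p\qquad\text{for }r\gg0.
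\end{equation}
Tensoring with $H^{p^r}$ then leaves Chern classes unchanged modulo $p$. For ample $H$ and large $r$, it also makes a given bundle globally generated. In view of (b), this proves (a) in general.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso-num}]
We may assume that $X$ is connected and $x\in\Num(X)$ is homogeneous. By Lemma \ref{euler}(b), we may change $x$ by a multiple of $p$. So we may take $x=[Y\stackrel{f}{\to}X]$ with $Y$ equidimensional. We will present $x$ as the push-forward of a top Chern class lying in $\Num$.

\smallskip
\emph{Step 1.} We claim that $s_\alpha(x)\in\Num(X)$ for all $\alpha$. The coefficient of $b^\alpha$ in \eqref{RR} for $z=xy$ reads
$$
s_\alpha\la x,y\ra=\la s_\alpha(x),y\ra+\sum_{\beta<\alpha}\la s_\beta(x),y_\beta\ra
$$
for certain classes $y_\beta$. The left side lies in $I$, so the claim follows by induction.

Put $\nu=f^*T_X-T_Y$. Let $B\subset\Omega^*(Y)$ be the subring generated by $f^*\Omega^*(X)$, the Chern classes of $\nu$, and $p\,\Omega^*(Y)$. Since $\deg_Y(c_\alpha(\nu)f^*y)=\la s_\alpha(x),y\ra$, we have $\deg_Y(B)\subset I$.

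\smallskip
\emph{Step 2.} By \eqref{twist}, there is an embedding $Y\subset\pp^n$ with $c_1(\cO_Y(1))\equiv0$ modulo $p$. Let $N$ be the normal bundle of $Y$ in $X\times\pp^n$. Choose $l$ such that $N(l)$ is globally generated. Then $N(l)=g^*\mathcal{Q}$ for a map $g$ from $Y$ to a Grassmannian $G$ with universal quotient $\mathcal{Q}$. We obtain a closed embedding
$$
\iota:Y\hookrightarrow X'=X\times\pp^n\times G.
$$
Since $[N]=\nu+(n+1)[\cO_Y(1)]-1$, the Chern classes of $N(l)$ agree modulo $p$ with those of $\nu$. Hence $\iota^*\Omega^*(X')\subset B$, and Step 1 gives $\iota_*1\in\Num(X')$.

The normal bundle $N'$ of $\iota$ is an extension of $N$ by $g^*T_G$. So $[N']=[\iota^*V]$ in $K_0(Y)$, where $V=\mathcal{Q}(-l)\oplus T_G$ is a vector bundle on $X'$.

\smallskip
\emph{Step 3.} Let $W$ be the blow-up of $X'\times\pp^1$ along $Y\times0$. Its exceptional divisor $D$ is the bundle of lines in $N'\oplus\cO$, and $\cO(-D)|_D=\cO_D(1)$. The tautological map $\cO_D(-1)\to N'$ is a section of $N'\otimes\cO_D(1)$ which vanishes transversally along $Y_0=\pp(\cO)\cong Y$. Therefore
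$$
e\big(\cO(D)\oplus V_W(-D)\big)=(D\to W)_*\,e\big(N'\otimes\cO_D(1)\big)=[Y_0\to W].
$$
The strict transform of $Y\times\pp^1$ is a copy of $Y\times\pp^1$ whose fibre over $0$ is $Y_0$. So this class equals $[Y\times\infty\to W]$. The latter is the push-forward of $\iota_*1$ along $X'\times\infty\subset W$, and hence lies in $\Num(W)$. By Lemma \ref{euler}(a), it lies in $\An(W)$. Its push-forward to $X$ is $x$.
\end{proof}

The next fact is the usual finiteness of numerical equivalence.

\begin{lemma}\label{finite}
The module $\Omega^*(X)/\Num(X)$ has finite rank over the domain $\laz/I$.
\end{lemma}

\begin{proof}
Choose a model of $X$ over a finitely generated subfield of $K$, and embed this subfield into $\cc$. As $X(\cc)$ is a finite complex, the $\laz$-module $MU^*(X(\cc))$ has finitely many generators \cite{CS}, say $n$. Any finite collection of classes $x_i,y_j\in\Omega^*(X)$ is defined over a larger finitely generated subfield, to which the embedding extends. Complex realisation respects products and push-forwards and is the identity on $\laz$. So the matrix $(\la x_i,y_j\ra)$ has rank at most $n$ modulo $I$. Since the form on $\Omega^*(X)/\Num(X)$ has zero kernel, this module has rank at most $n$.
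\end{proof}

\section{Isotropic realisations and $\MGL$-motives}\label{sec-mot}

We write $\{j\}$ for $(j)[2j]$ and omit $\Sigma^\infty_{\pp^1}$. The following foundational results will be used.
\begin{itemize}
\item[(M1)] The objects $X_+\{j\}$, for varieties $X$, are dualisable and generate $\SH^c(K)$ as a thick subcategory \cite{Riou}.
\item[(M2)] $\MGL^{2*,*}=\Omega^*$ as oriented theories, and $\MGL^{a,b}(X)=0$ for $a>2b$ \cite{Lev,Hoy}.
\item[(M3)] For a connected variety $X$, the dual of the $\MGL$-module $\MGL\wedge X_+$ is $\MGL\wedge X_+\{-\dim X\}$, and the evaluation map induces the pairing $\la\,,\ra$ \cite{Deg}.
\item[(M4)] The operations $s_\alpha$ on $\laz$ are induced by maps of spectra from $\MGL$ to its twists \cite{NSO}.
\item[(M5)] $H\ff_p=\MGL/(p,x_1,x_2,\ldots)$, where $\laz=\zz[x_1,x_2,\ldots]$ and $\dim x_i=i$ \cite{Hoy}. Modules over $H\ff_p$ form the category $\DM(K;\ff_p)$ \cite{RO}.
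\end{itemize}

Let $\mathbf{Q}$ be the disjoint union of all anisotropic $K$-varieties, taken up to isomorphism. Let $\check{C}(\mathbf{Q})$ be its \v{C}ech nerve, and put $\Upsilon=\Upsilon_K=\Cone(\check{C}(\mathbf{Q})_+\to\one)$. The nerve becomes contractible over any scheme mapping to $\mathbf{Q}$. So $\Upsilon$ is idempotent, and $\Upsilon\wedge-$ is the localisation which kills the localising $\otimes$-ideal generated by anisotropic varieties. Put
$$
\hM(U)=\MGL\wedge\Upsilon\wedge U,\qquad\hM(X)=\hM(X_+).
$$

The category $\SH_{(p,m)}(K/K)$ of \cite{DV} is a Verdier quotient of $\Upsilon\wedge\SH(K)$. One divides by the localising subcategory generated by those compact objects on whose $\MGL$-motive $v_m$ acts nilpotently. The functor $\psi_{(p,m),E}$ is base change to $K=\wt{E}$ followed by the projection to this quotient. The generators just described form a thick subcategory, so they are the only compact objects of $\Upsilon\wedge\SH(K)$ which vanish in the quotient \cite[Section 2]{Nee}. Since the localisation $\SH(K)\to\Upsilon\wedge\SH(K)$ preserves compactness, the definition amounts to
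\begin{equation}\label{def-a}
\fa_{(p,m),E}=\{U\in\SH^c(k)\mid\text{a power of $v_m$ annihilates }\hM(U_{\wt{E}})\}.
\end{equation}

Call an $\MGL$-module \emph{pure} if it is a finite direct sum of modules $\hM(X)\{j\}$. Let $\cT=\cT(K)$ be the thick subcategory generated by pure modules. It is a tensor triangulated category with unit $\one=\hM(\Spec K)$. By (M1), $\hM$ is a tensor triangulated functor $\SH^c(K)\to\cT$. Pure objects are closed under tensor products and, by (M3), under duals.

The following computation is the one made in \cite[Proposition 2.16]{Iso} and \cite[Section 4]{DV}.

\begin{lemma}\label{homs}
We have $\Hom_{\cT}(\one\{*\},\hM(X))=\Omega_*(X)/\An(X)$. For pure $P,P'$ and $i>0$, we have $\Hom_{\cT}(P,P'[i])=0$.
\end{lemma}

\begin{proof}
By duality, it suffices to compute, for $i\geq0$, the group
$$
\Hom_{\cT}(\one\{j\},\hM(X)[i])=\MGL_{2j-i,j}(\Upsilon\wedge X_+).
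$$
The skeleta of the \v{C}ech nerve give an exhaustive filtration of $\Upsilon\wedge X_+$ with quotients $(\mathbf{Q}^n\times X)_+[n]$, $n\geq0$. By (M2) and (M3), for a disjoint union $Y$ of varieties, $\MGL_{a,j}(Y)$ is zero if $a<2j$ and is $\Omega_j(Y)$ if $a=2j$. Hence our group vanishes for $i>0$. For $i=0$ it is the cokernel of $\Omega_j(\mathbf{Q}\times X)\to\Omega_j(X)$. The image of this map is the degree $j$ part of $\An(X)$, because any map $Q\to X$ factors through $Q\times X$.
\end{proof}

By Theorem \ref{iso-num} for the point, $\Hom_{\cT}(\one\{*\},\one)=\laz/I$. So $I$ annihilates every object of $\cT$. In particular, \eqref{def-a} is the same for all the usual choices of $v_m$, which agree modulo $I$ up to a unit.

Let $S$ be the set of homogeneous elements of $\laz\setminus I$, and put
$$
\cD=\cD(K)=S^{-1}\cT.
$$
This category has the same objects as $\cT$, and $\Hom_{\cD}(A,B)$ is the degree zero part of $S^{-1}\Hom_{\cT}(A\{*\},B)$. It is a tensor triangulated quotient of $\cT$ by \cite[Theorem 3.6]{Bal10}.

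\begin{proposition}\label{kernel}
The ideal $\fa_{(p,m),E}$ is the kernel of the tensor triangulated functor $\SH^c(k)\to\cD(\wt{E})$ sending $U$ to $\hM(U_{\wt{E}})$.
\end{proposition}

\begin{proof}
Let $U\in\SH^c(\wt{E})$, and let $J\supset I$ be the annihilator of $\hM(U)$ in $\laz$. It is the kernel of the map induced on $\MGL_{2*,*}$ by the morphism of spectra $\one\to\Upsilon\wedge U\wedge U^\vee$. By (M4), $J$ is invariant, as observed in \cite[Section 5]{DV}. Now $\hM(U)$ vanishes in $\cD$ if and only if $J\neq I$. By Lemma \ref{inv}, this happens if and only if $J$ contains a power of $v_m$.
\end{proof}

\begin{proposition}\label{perfect}
The ring $\kappa=\op{End}_{\cD}(\one)$ is a field of characteristic $p$. For pure $P$, composition
$$
\Hom_{\cD}(P,\one)\times\Hom_{\cD}(\one,P)\to\kappa
$$
is a perfect pairing of finite-dimensional $\kappa$-vector spaces.
\end{proposition}

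\begin{proof}
The ring $\kappa$ is the degree zero part of the graded field $\Lambda=S^{-1}(\laz/I)$. We may take $P=\hM(X)\{-j\}$, with $X$ connected of dimension $d$. By Lemma \ref{homs}, (M3) and Theorem \ref{iso-num}, our two spaces are the parts of degrees $d-j$ and $j$ of $S^{-1}(\Omega_*(X)/\Num(X))$, paired by $\la\,,\ra$. They are finite-dimensional by Lemma \ref{finite}. By the definition of $\Num$, a non-zero element of either space pairs non-trivially with some homogeneous element. Rescaling the latter by a unit of $\Lambda$, we make the value equal to $1$, and then this element lies in the other space.
\end{proof}

\section{The two lowest weights}\label{sec-weight}

Let $\cC$ be either $\cT$ or $\cD$. Let $\cC_{\geq n}$ be the smallest class of objects which contains $P[i]$, for pure $P$ and $i\geq n$, and is closed under extensions and direct summands. Then $\cC_{\geq n}[1]=\cC_{\geq n+1}$, and
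\begin{equation}\label{weights}
\cC_{\geq a}\otimes\cC_{\geq b}\subset\cC_{\geq a+b},\qquad\Hom(P,\cC_{\geq1})=0\ \text{ for pure }P,
\end{equation}
the last by Lemma \ref{homs}. This is one half of Bondarko's weight structure \cite{Bon}. We need only the following elementary part of his theory. A \emph{cover} of $N$ is a map $P\to N$ from a pure object whose cone lies in $\cC_{\geq1}$.

\begin{lemma}\label{cover}
\textup{(a)} Every $N\in\cC_{\geq0}$ has a cover.

\textup{(b)} For every $N\neq0$ in $\cC$, there are a pure $P$ and an integer $i$ such that $N\otimes P[i]$ lies in $\cC_{\geq0}$ and receives a non-zero map from $\one$.
\end{lemma}

\begin{proof}
(a) The generators $P[i]$ are covered by $P$ if $i=0$, and by $0$ if $i>0$. If $N\oplus N'\in\cC_{\geq0}$ has a cover with cone $C$, its projection to $N$ is a cover, as the new cone is an extension of $C$ and $N'[1]$. Finally, let $N'\to N\to N''$ be a triangle in $\cC_{\geq0}$, with covers $P'\to N'$ and $P''\to N''$. By \eqref{weights}, the second cover lifts to $N$. The cone of $P'\oplus P''\to N$ is then an extension of the two given cones.

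(b) The union of the classes $\cC_{\geq n}$ is thick, so it contains $N$. If $N$ belonged to all of them, it would receive no non-zero map from any $P[i]$, and so would vanish. After a shift, we may thus assume that $N$ lies in $\cC_{\geq0}$ but not in $\cC_{\geq1}$. A cover $P\to N$ is non-zero, since otherwise $N$ would be a summand of its cone. It corresponds to a non-zero map $\one\to N\otimes P^\vee$.
\end{proof}

\begin{definition}
An object $N$ of $\cD$ is \emph{marked} if there is a map $W\to N$ with cone in $\cD_{\geq2}$, where $W$ lies in $\cD_{\geq0}$ and has $\one$ as a direct summand.
\end{definition}

\begin{proposition}\label{key}
An object $N$ of $\cD$ is non-zero if and only if $N\otimes P[i]$ is marked for some pure $P$ and some integer $i$.
\end{proposition}

\begin{proof}
The zero object is not marked. Otherwise $W$, and with it $\one$, would lie in $\cD_{\geq1}$, and \eqref{weights} would give $\kappa=0$. This proves sufficiency.

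By Lemma \ref{cover}(b), it remains to show that an object $N\in\cD_{\geq0}$ with a non-zero map $u:\one\to N$ is marked. Choose a cover $P_0\to N$. Its fibre $N_1$ lies in $\cD_{\geq0}$, so it has a cover $P_1\to N_1$. Let $d:P_1\to P_0$ be the composite, and put $W=\Cone(d)\in\cD_{\geq0}$. The octahedral axiom gives a map $W\to N$ with cone $\Cone(P_1\to N_1)[1]\in\cD_{\geq2}$.

By \eqref{weights}, $u$ lifts to a map $x:\one\to P_0$. As $u\neq0$, the vector $x$ lies outside the subspace $d\circ\Hom(\one,P_1)$. Proposition \ref{perfect} for $P_0$ provides $y:P_0\to\one$ such that
$$
yx=1\qquad\text{and}\qquad ydz=0\ \text{ for all }z:\one\to P_1.
$$
The same proposition for $P_1$ gives $yd=0$. So $y$ extends to $W$, and splits the map $\one\stackrel{x}{\to}P_0\to W$.
\end{proof}

\section{The Main theorem}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Proposition \ref{kernel}, it suffices to show that the zero ideal of $\cD(\wt{E})$ is prime. It is proper because $\kappa\neq0$. By Proposition \ref{key}, we only have to check that a product of marked objects is marked.

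Let $W\to N$ and $W'\to N'$ be markings, with cones $C$ and $C'$. Note that $N\in\cD_{\geq0}$. The cone of $W\otimes W'\to N\otimes N'$ is an extension of $C\otimes W'$ and $N\otimes C'$, so it lies in $\cD_{\geq2}$. The object $W\otimes W'$ lies in $\cD_{\geq0}$ and has $\one$ as a summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $m=\infty$ and $K=\wt{E}$. Since $K(p,\infty)^*=\op{CH}^*/p$, a variety is now anisotropic when all its closed points have degree divisible by $p$. By definition, $\fa_{p,E}$ consists of the compact motives which vanish in the quotient of $\DM(K;\ff_p)$ by the localising $\otimes$-ideal generated by such varieties. We must show that $M^{-1}(\fa_{p,E})=\fa_{(p,\infty),E}$. By (M5) and \eqref{def-a}, this follows if, for $U\in\SH^c(K)$, the objects
$$
N=\hM(U)\qquad\text{and}\qquad H\ff_p\wedge\Upsilon\wedge U=\op{hocolim}_r N/(p,x_1,\ldots,x_r)
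$$
vanish simultaneously. If the first vanishes, so does the second.

Suppose that $N\neq0$. Write $\pi$ for the graded homotopy group $\pi_{2*,*}$, which on $\cT$ equals $\Hom_{\cT}(\one\{*\},-)$. By Lemma \ref{cover}(b), after smashing $U$ with a compact spectrum we may assume that $N\in\cT_{\geq0}$ and $\pi(N)\neq0$. For $A\in\cT_{\geq0}$ and homogeneous $x\in\laz$, the cone $A/x$ lies in $\cT_{\geq0}$, and $\pi(A/x)=\pi(A)/x$ by \eqref{weights}. Consequently,
$$
\pi(H\ff_p\wedge\Upsilon\wedge U)=\pi(N)/(p,x_1,x_2,\ldots).
$$
The graded module $\pi(N)$ is killed by $p$. It is bounded below, being a quotient of $\pi(P)$ for a cover $P\to N$. So its lowest non-zero component survives on the right side, and $H\ff_p\wedge\Upsilon\wedge U\neq0$.
\end{proof}

\section{Comparison of isotropic points}\label{sec-comp}

We first vary the field, keeping $(p,m)$ fixed.

\begin{proposition}\label{same}
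If $L/E$ is neutral, then $\fa_{(p,m),E}=\fa_{(p,m),L}$.
\end{proposition}

\begin{proof}
By Lemma \ref{neutral}, anisotropic $\wt{E}$-varieties remain anisotropic over $\wt{L}$. Hence $\Upsilon_{\wt{L}}\wedge(\Upsilon_{\wt{E}})_{\wt{L}}=\Upsilon_{\wt{L}}$. So $N\mapsto\Upsilon_{\wt{L}}\wedge N_{\wt{L}}$ is an $\laz$-linear tensor triangulated functor $\cT(\wt{E})\to\cT(\wt{L})$ compatible with $\hM$. The induced functor $\cD(\wt{E})\to\cD(\wt{L})$ preserves pure objects, and therefore marked ones. By Proposition \ref{key}, it kills no non-zero object. Now apply Proposition \ref{kernel}.
\end{proof}

We want to join two equivalent fields by a common neutral extension. It will be a free composite of the two. There may be several such composites, and the next lemma shows that a choice which is good for one field is good for the other.

\begin{lemma}\label{count}
Let $k\subset F\subset L$, and suppose that every $k$-variety which is isotropic over $L$ is isotropic over $F$. Let $R$ be a $k$-variety and $Z$ be a connected component of $R_F$. If $Z_L$ is isotropic, then so is $Z$.
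\end{lemma}

\begin{proof}
Let $R^{(j)}\subset R^j$ be the open and closed $k$-subscheme of tuples whose entries lie in pairwise different geometric components of $R$. It is a point for $j=0$ and is empty for large $j$. Take the largest $j$ for which $R^{(j)}_L$ is isotropic. By assumption, $R^{(j)}_F$ has an isotropic connected component $W$. The product $W\times_FZ$ is isotropic over $L$, so it is not contained in $R^{(j+1)}_F$. Hence the image of one of the $j$ projections $W\to R_F$ meets $Z$. As $W$ is connected, this projection maps $W$ into $Z$. So $Z$ is isotropic.
\end{proof}

\begin{proposition}\label{common}
If $E/k\eqv F/k$, then $E$ and $F$ have a common extension over $k$ which is neutral over both.
\end{proposition}

\begin{proof}
We use the notation of Definition \ref{def-eq}. The components of $(X_\beta)_E$ correspond to the minimal primes of $E\otimes_kk(X_\beta)$. Minimal primes contract to minimal primes along flat maps, so these finite sets form an inverse system. If a component $Z'$ lies over $Z$, then $Z$ has a point over $E(Z')$. By Lemma \ref{neutral}, $Z$ is then isotropic whenever $Z'$ is. Thus the isotropic components form an inverse system of non-empty finite sets, and we can choose a compatible family $(Z_\beta)$ of them. It defines a minimal prime $\mathfrak{q}$ of $E\otimes_kF$, whose residue field $L=\bigcup_\beta E(Z_\beta)$ is neutral over $E$.

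By Lemma \ref{neutral}, a $k$-variety which is isotropic over $L$ is isotropic over $E$. In particular, isotropy over $F$ implies isotropy over $E$. The converse holds by symmetry. So the tower $k\subset F\subset L$ satisfies the assumption of Lemma \ref{count}.

Contracting $\mathfrak{q}$ to the rings $k(R_\alpha)\otimes_kF$, we get $L=\bigcup_\alpha F(Y_\alpha)$ for certain components $Y_\alpha$ of $(R_\alpha)_F$. Each $Y_\alpha$ has an $L$-point, and so is isotropic by Lemma \ref{count}. Hence $L/F$ is neutral.
\end{proof}

Next we separate different values of $m$. We apply J.~Smith's idempotents \cite[Appendix C]{Rav} to a lens space, as is done in topology; see Kuhn-Lloyd \cite{KL}, and Joachimi \cite{Joa} for an earlier motivic use of these idempotents.

Let $\lambda$ be a partition of $d$, with Young symmetrizer $c_\lambda\in\zz[\Sigma_d]$. We need two classical facts.
\begin{itemize}
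\item $c_\lambda^2=h_\lambda c_\lambda$, where $h_\lambda$ is the product of the hook lengths of $\lambda$ \cite[Lecture 4]{FH}.
\item $c_\lambda$ annihilates the $d$-th tensor power of the super vector space $\qq^{r|r}$ if and only if the diagram of $\lambda$ contains a square of side $r+1$; see \cite{BR} or \cite[Section 1]{Del}.
\end{itemize}

\begin{proposition}\label{height}
For finite $m$, there is an object of $\SH^c(k)$ which lies in $\fa_{(p,m),E}$ for every $E$, and lies in no $\fa_{(p,n),F}$ with $m<n\leq\infty$.
\end{proposition}

\begin{proof}
Put $\mu=p^m$. Let $T$ be the cone of the zero section $\pp^\mu_+\to\op{Th}(\cO(p))$; it is the suspension of an algebraic lens space. The $\MGL$-motives of the source and the target are sums of $\mu+1$ Tate objects, by means of the classes $\xi^j$ and $\theta\xi^j$, $0\leq j\leq\mu$. Here $\xi$ is the hyperplane class and $\theta$ is the Thom class. The zero section acts by $\theta\xi^j\mapsto[p](\xi)\,\xi^j$.

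Modulo $I(p,m)$ we have $[p](\xi)=v_m\xi^\mu$. So the matrix of this map has a single non-zero entry $v_m$, which is invertible in $\cD$. Modulo $I(p,n)$ the matrix is zero. Thus, in the respective category $\cD$, the image of $T$ is a sum of $r$ objects of the form $\one\{j\}$ and $r$ objects of the form $\one\{j\}[1]$, where
$$
r=\mu\ \text{ for }(p,m),\qquad r=\mu+1\ \text{ for }(p,n).
$$

Consider the partitions $\big(t(p-1),\ldots,2(p-1),p-1\big)$ for $t\geq0$. A box with leg length $l$ has arm length $(p-1)l+e$, where $0\leq e\leq p-2$. Its hook length $pl+e+1$ is prime to $p$. Passing from $t$ to $t+1$ adds one row on top, so the side of the largest square in the diagram grows by at most one. This side is unbounded, so it equals $\mu+1$ for one of these partitions $\lambda$. Let $d=|\lambda|$, and put
$$
U=\Cone\big(h_\lambda-c_\lambda:T^{\wedge d}\to T^{\wedge d}\big).
$$

The image of $U$ in $\cD$ vanishes exactly when the idempotent $c_\lambda/h_\lambda$ acts as zero on the image of $T^{\wedge d}$. Since $\MGL$ is oriented, the symmetry on the tensor square of $\one\{j\}$ is $1$, and on that of $\one\{j\}[1]$ it is $-1$. So $\Sigma_d$ acts on the image of $T^{\wedge d}$ by the same signed permutation matrices as on $(\zz^{r|r})^{\otimes d}$, read in the field $\kappa$ of characteristic $p$. An idempotent matrix over $\zz_{(p)}$ vanishes modulo $p$ only if it is zero. Hence the image of $U$ vanishes if and only if $c_\lambda$ annihilates $(\qq^{r|r})^{\otimes d}$, that is, if and only if $r\leq\mu$.
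\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $E/k\eqv F/k$, then $\fa_{(p,m),E}=\fa_{(p,m),F}$ by Propositions \ref{common} and \ref{same}.

Conversely, suppose that $\fa_{(p,m),E}=\fa_{(q,n),F}$. We use Proposition \ref{kernel} throughout. The cone of $p:\one\to\one$ has image $\one\oplus\one[1]\neq0$ in the category $\cD$ for $(p,m)$. If $q\neq p$, its image in the category for $(q,n)$ is zero. So $p=q$, and then $m=n$ by Proposition \ref{height}.

As in \cite{DV}, the class of the extension is detected by varieties. Let $X$ be a $k$-variety. If $X_E$ is anisotropic, then so is $X_{\wt{E}}$ by Lemma \ref{neutral}, and $X_+\in\fa_{(p,m),E}$. If $X_E$ is isotropic, then some composite $\one\{j\}\to\hM(X_{\wt{E}})\to\one$ is multiplication by an element of $S$. It is invertible in $\cD$, so $X_+\notin\fa_{(p,m),E}$. Therefore the same $k$-varieties are isotropic over $E$ and over $F$. In the notation of Definition \ref{def-eq}, each $X_\beta$ has an $F$-point and each $R_\alpha$ has an $E$-point. Hence $E/k\eqv F/k$.
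\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal05} P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem{Bal10} P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem{BR} A.~Berele, A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{Bon} M.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

\bibitem{CS} P.~Conner, L.~Smith, \emph{On the complex bordism of finite complexes}, Publ. Math. IH\'ES \textbf{37} (1969), 117--221.

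\bibitem{Deg} F.~D\'eglise, \emph{Around the Gysin triangle II}, Doc. Math. \textbf{13} (2008), 613--675.

\bibitem{Del} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem{DHS} E.~Devinatz, M.~Hopkins, J.~Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. \textbf{128} (1988), 207--241.

\bibitem{DV} P.~Du, A.~Vishik, \emph{On the Balmer spectrum of the Morel-Voevodsky category}, Duke Math. J. (2025); arXiv:2309.09077.

\bibitem{FH} W.~Fulton, J.~Harris, \emph{Representation theory. A first course}, Grad. Texts in Math. 129, Springer, 1991.

\bibitem{HO} J.~Heller, K.~Ormsby, \emph{Primes and fields in stable motivic homotopy theory}, Geom. Topol. \textbf{22} (2018), 2187--2218.

\bibitem{HS} M.~Hopkins, J.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015), 173--226.

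\bibitem{Joa} R.~Joachimi, \emph{Thick ideals in equivariant and motivic stable homotopy categories}, in: Bousfield classes and Ohkawa's theorem, Springer Proc. Math. Stat. 309, Springer, 2020.

\bibitem{KL} N.~Kuhn, C.~Lloyd, \emph{Chromatic fixed point theory and the Balmer spectrum for extraspecial 2-groups}, arXiv:2008.00330.

\bibitem{La} P.~Landweber, \emph{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. \textbf{17} (1973), 273--284.

\bibitem{Lev} M.~Levine, \emph{Comparison of cobordism theories}, J. Algebra \textbf{322} (2009), 3291--3317.

\bibitem{LM} M.~Levine, F.~Morel, \emph{Algebraic cobordism}, Springer Monographs in Mathematics, Springer, 2007.

\bibitem{MV} F.~Morel, V.~Voevodsky, \emph{$\aaa^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{NSO} N.~Naumann, M.~Spitzweck, P.~A.~{\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. \textbf{14} (2009), 551--593.

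\bibitem{Nee} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 547--566.

\bibitem{Rav} D.~Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Studies 128, Princeton Univ. Press, 1992.

\bibitem{Riou} J.~Riou, \emph{Dualit\'e de Spanier-Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 431--436.

\bibitem{RO} O.~R\"ondigs, P.~A.~{\O}stv{\ae}r, \emph{Modules over motivic cohomology}, Adv. Math. \textbf{219} (2008), 689--727.

\bibitem{Iso} A.~Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu \textbf{21} (2022), 1271--1330.

\bibitem{Vis24} A.~Vishik, \emph{Isotropic and numerical equivalence for Chow groups and Morava K-theories}, Invent. Math. \textbf{237} (2024), 779--808.

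\end{thebibliography}

\end{document}
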